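# Dark matter pair production at the LHC: an equivalent simplified model for the MSSM and the limits of single-mediator models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies have found that simplified dark matter models with an $s$-channel vector or $t$-channel scalars describe neutralino pair production only in parts of the MSSM parameter space. We show that one vector and one SU(2)-singlet scalar per quark flavour suffice for every neutralino mixing matrix, and give their couplings in closed form. If the two squarks of each flavour are degenerate, this model agrees with the MSSM identically at next-to-leading order in QCD matched to a parton shower, up to gluino loops. These loops do not enter the fixed-order missing-momentum spectrum. For arbitrary squark masses, a sum of two such predictions is exact at fixed order in the same sense, and a single prediction obeys an explicit leading-order error bound. We also identify the quantity that decides when one type of mediator is enough, and prove that no choice of parameters rescues either single-mediator model in general.

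## 1 Introduction

The gravitational evidence for dark matter (DM) says little about its particle nature [1]. Weakly interacting massive particles are prominent candidates, and the LHC could produce them in events with missing transverse momentum. Such searches are interpreted either in complete theories, such as the Minimal Supersymmetric Standard Model (MSSM), or in simplified models containing only the DM particle and its mediators [2]. It is therefore important to know when a simplified model can stand in for a complete theory.

Borschensky, Coniglio and Jäger [3] studied this question for $pp\to\chi\chi+X$ at next-to-leading order (NLO) in QCD with a parton shower (PS). They compared the MSSM with a vector-mediator model at two mediator masses, and with a coloured-scalar model whose mass was set to the average squark mass. The scalar model worked well at two gaugino-like points, but neither model described all distributions for mixed neutralinos. They traced this to the neutralino mixing matrix, which had no counterpart in their models, and left the reduction of the MSSM to a simpler model open.

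General $t$-channel models have since been automated at NLO [4,5]. Vector and squark-like mediators were combined for Dirac DM in [6], with direct-detection blind spots in mind. The validity of contact interactions was examined in [7], and a spectral representation for $s$-channel models was given in [8]. To our knowledge, neither an exact reduction of the MSSM prediction nor a uniform error bound has been given.

In this work we provide both. That the $Z$ boson and all ten squarks reproduce the MSSM is merely a restatement of known amplitudes [9–11]. Our starting point is that the cross section is invariant under rotations which mix the couplings of left- and right-handed quarks. This removes half of the scalars, including all SU(2) doublets, and maps the mixing matrix onto couplings of the type already present in the Lagrangians of [3]. We then bound the effect of squark mass splittings, determine where a single mediator type suffices, and extend the negative finding of [3] to all mediator masses, widths and coupling strengths.

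Section 2 defines the models and their parameters, section 3 contains the results and their derivations, and section 4 concludes. All numbers come from evaluating the formulae with $M_Z=91.19$ GeV and $s_W^2=0.231$. No simulation is used.

## 2 Theory overview

### 2.1 Simplified dark matter models

Let $\chi$ be a Majorana fermion of mass $m>0$, coupled to a vector $V$ and to colour-triplet scalars $\tilde Q_{qh}$ of mass $M_{qh}>m$:

$$
\mathcal L=V_\mu\Big[\frac{g_\chi}{2}\bar\chi\gamma^\mu\gamma_5\chi+\sum_{q,h}g_{qh}\,\bar q\gamma^\mu P_hq\Big]-\sum_{q,h}\big(\lambda_{qh}\tilde Q_{qh}^*\bar\chi P_hq+\text{h.c.}\big).\tag{1}
$$

Here $q=u,d,s,c,b$ and $h=L,R$. We collect the couplings of each flavour in two real vectors with components $(L,R)$,

$$
\mathbf z_q=g_\chi(-g_{qL},\,g_{qR}),\qquad \mathbf y_q=\tfrac12\big(|\lambda_{qL}|^2,\,|\lambda_{qR}|^2\big).\tag{2}
$$

The $s$-channel model has $\mathbf y_q=0$ and the $t$-channel model has $\mathbf z_q=0$. The ***st* model** keeps both types of mediator, with

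$$\lambda_{qL}=0,\qquad M_V=M_Z,\qquad \Gamma_V=\Gamma_Z .$$

It contains one SU(2)-singlet scalar per flavour. Its vector is a template for the production process and is not proposed as a viable new particle. We write

$$s=M_{\chi\chi}^2,\qquad \Pi(s)=\frac{1}{s-M_Z^2+iM_Z\Gamma_Z},\qquad \Delta_{qh}=M_{qh}^2-m^2 .$$

### 2.2 The MSSM

We use the approximations of the calculation [10] on which [3] is based: lowest electroweak order, five massless quark flavours, no squark mixing, and subtraction of on-shell squark production.

Let $n_j=N_{1j}^*$ be the bino, wino and two higgsino components of the lightest neutralino. Define $\zeta=|n_3|^2-|n_4|^2$ and $g_Z=g/c_W$. The standard couplings [11] correspond to $V=Z$ and

$$
\mathbf z_q=\tfrac12g_Z^2\,\zeta\,\mathbf k_q,\qquad \mathbf y_q=g_Z^2\big(|\ell_q|^2,|r_q|^2\big),\tag{3}
$$

$$
\mathbf k_q=(T_q^3-Q_qs_W^2,\;Q_qs_W^2),\qquad \ell_q=T^3_qc_Wn_2+\tfrac16s_Wn_1,\qquad r_q=Q_qs_Wn_1 .
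$$

Both components of $\mathbf k_u=(0.346,0.154)$ are positive, and both components of $\mathbf k_d=(-0.423,-0.077)$ are negative. Their lengths satisfy $|\mathbf k_d|^2=1.29\,|\mathbf k_u|^2$.

Sections 3.3 and 3.4 also use the tree-level mass matrix $\mathcal M$, with $\tan\beta>1$ and arbitrary phases. With $n_Z=c_Wn_2-s_Wn_1$, the higgsino rows of $\mathcal Mn=mn^*$ read

$$
mn_3^*+\mu n_4=M_Z\cos\beta\;n_Z,\qquad mn_4^*+\mu n_3=-M_Z\sin\beta\;n_Z .\tag{4}
$$

In the difference of the squared moduli the cross terms cancel, leaving

$$
(|\mu|^2-m^2)\,\zeta=M_Z^2\,|\cos2\beta|\,|n_Z|^2 .\tag{5}
$$

This relation is implicit in the exact eigenvectors of [11], and its gaugino limits appear in [12].

The matrix $\mathcal M$ maps the unit vector $(0,0,\sin\beta,\cos\beta)$ to a vector of length $|\mu|$, so $m\le|\mu|$. If $m<|\mu|$, eq. (5) gives $\zeta\ge0$. If $m=|\mu|$, it gives $n_Z=0$, and (4) then gives $\zeta=0$. Hence, throughout the parameter space,

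$$
z_{qh}\ge0\ \text{ for up-type quarks},\qquad z_{qh}\le0\ \text{ for down-type quarks}.\tag{6}
$$

### 2.3 Parameters of the simplified models

We identify $m$ with the lightest neutralino mass. If the two squarks of flavour $q$ are degenerate, we give the scalar their mass and choose

$$
\lambda_{qR}^2=2|\mathbf y_q|,\qquad g_\chi g_{qR}=\frac{\mathbf z_q\cdot\mathbf y_q}{|\mathbf y_q|},\qquad g_\chi g_{qL}=\frac{z_{qR}\,y_{qL}-z_{qL}\,y_{qR}}{|\mathbf y_q|}.\tag{7}
$$

The right-hand sides contain the MSSM vectors (3). This choice rotates $\mathbf y_q$ onto the $R$ axis and rotates $\mathbf z_q$ with it. It therefore preserves

$$
|\mathbf z_q|^2,\qquad \mathbf z_q\cdot\mathbf y_q,\qquad|\mathbf y_q|^2 .\tag{8}
$$

For $\mathbf y_q=0$ no rotation is needed.

For unequal masses, let $[\Delta_-,\Delta_+]$ be an interval containing $\Delta_{qL}$ and $\Delta_{qR}$. We define the scalar mass $M_q$ and rescaled couplings by

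$$
M_q^2-m^2=\Delta_q=\sqrt{\Delta_-\Delta_+},\qquad \hat y_{qh}=y_{qh}\,\frac{\Delta_q}{\Delta_{qh}},\tag{9}
$$

and use $\hat{\mathbf y}_q$ in (7). Taking the same interval for all flavours gives a model with a single scalar mass.

## 3 Analytical comparison

### 3.1 Equivalence at NLO+PS accuracy

We call an observable *visible* if it depends on the two DM momenta only through their sum. This includes $M_{\chi\chi}$, the missing transverse momentum $p_{T,\chi\chi}$, and all jet observables.

Both theories are evaluated with the same parton densities, scales and regulator width. We use pole masses for the scalars and $\overline{\rm MS}$ Yukawa couplings matched at the renormalisation scale. We split the NLO prediction of the MSSM as

$$\sigma_{\rm MSSM}=\sigma_{\rm QCD}+\sigma_{\tilde g}.$$

Here $\sigma_{\tilde g}$ contains the gluino loops, their counterterms and the supersymmetry-restoring counterterm. The Born term, the gluon loops and all real emission are in $\sigma_{\rm QCD}$. Squark tadpoles are absorbed in the pole masses.

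**Result 1.** *The following hold for every neutralino mixing matrix and every visible observable.*

*(a) If $M_{qL}=M_{qR}$ for each flavour, then $\sigma_{\rm QCD}=\sigma_{st}$ with the couplings (7). This holds at NLO and after POWHEG matching to a parton shower.*

*(b) For arbitrary squark masses, $\sigma_{\rm QCD}$ at NLO is the sum of two st-model predictions.*

*(c) At fixed order, $\sigma_{\tilde g}$ vanishes for $p_{T,\chi\chi}>0$. Thus (a) and (b) give the complete $\mathcal O(\alpha_s)$ missing-momentum spectrum of the MSSM. In case (a) with real supersymmetric parameters, $\sigma_{\tilde g}$ depends only on the st-model parameters and the signed gluino mass.*

*Structure of the amplitudes.* Through $\mathcal O(\alpha_s)$ every diagram has one open quark line. A closed loop emitting the DM pair would be attached to this line by a single gluon, and vanishes by colour. Flavour and chirality are conserved along the line, so different $(q,h)$ do not interfere.

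A diagram without gluinos contains either a vector decaying to $\chi\chi$, or a scalar line with a DM vertex at each end. Every Born, renormalised virtual and real amplitude in $\sigma_{\rm QCD}$ therefore has the form

$$
z_{qh}\,\Pi(s)\,A_s^h+y_{qh}\,A_t^h(M_{qh}),\tag{10}
$$

with $A_s^h$ and $A_t^h$ independent of the couplings (2). The same functions appear in the *st* model.

*Parity.* Parity exchanges $L$ and $R$, reverses the axial DM coupling, and leaves QCD invariant. With the signs in (2), it maps the $L$ sector to the $R$ sector at the same values of $z$, $y$ and $M$.

A spin-summed product of amplitudes is a function of scalar products, plus a second such function multiplied by $\epsilon(p_1,p_2,k_1,k_2)$. Here $p_i$ are the incoming momenta and $k_i$ the DM momenta. The first term is the same for both chiralities. The second vanishes for $2\to2$ kinematics.

For $2\to3$ kinematics, work in the partonic centre-of-mass frame and reflect $k_1,k_2$ in the plane of the three partons. This preserves the phase-space measure, all scalar products and every visible observable, but reverses $\epsilon$. The second term therefore integrates to zero.

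*On-shell subtraction.* The counterterms of [10] are squares of resonant diagrams evaluated on covariantly remapped momenta. They are proportional to $y_{qh}^2$, and the parity argument applies to them unchanged. Altogether,

$$
\sigma_{\rm QCD}=\sum_{q,h}\Big[z_{qh}^2\,\Sigma^{ss}_q+z_{qh}y_{qh}\,\Sigma_q^{st}(M_{qh})+y_{qh}^2\,\Sigma_q^{tt}(M_{qh})\Big],\tag{11}
$$

where the coefficients $\Sigma$ depend on $h$ only through $M_{qh}$.

For equal masses, the sum over $h$ involves only the invariants (8). This proves (a) at fixed order. For unequal masses, the terms with a given $h$ are the prediction of the *st* model with vectors $(0,z_{qh})$ and $(0,y_{qh})$ and scalar masses $M_{qh}$. This proves (b).

*Shower matching.* The POWHEG formula [13] is built from the helicity-summed Born, virtual and real terms of each flavour channel. In case (a) these coincide point by point in the two theories, except for the $\epsilon$ term of the real emission.

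That term is odd in the azimuth of the emission relative to the Born plane, so it drops out of $\bar B$ and of the Sudakov exponent. It enters the event weight only linearly, where it cancels under the reflection used above. The shower and hadronisation then act on identical distributions of partons and total DM momentum. This completes (a).

*Gluino loops.* These have Born kinematics, so they contribute only at $p_{T,\chi\chi}=0$. For real parameters, $n_1$ and $n_2$ are both real or both imaginary. The phase of $\lambda_{qh}^2$ relative to the gluino mass is then a sign common to all $(q,h)$. Moreover, the $Z$ couples to a squark with the same charge as to its quark. The gluino amplitudes thus also have the form (10), and parity again gives (11), with coefficients depending on the signed gluino mass. This proves (c). ∎

The mixing matrix therefore has an exact counterpart in a simplified model, namely the three couplings (7) for each quark charge. This includes wino–higgsino and bino–higgsino mixtures, for which the models of [3] failed.

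### 3.2 Born matrix elements

The remaining results are inequalities, which we derive at leading order (LO). Let $\theta$ be the scattering angle, and define

$$v=\sqrt{1-4m^2/s},\qquad x_\pm=\tfrac s2(1\pm v\cos\theta),\qquad D_\pm=\Delta+x_\pm,\qquad E=\Delta+\tfrac s2 .$$

The known Born cross section [9,11] can be written as

$$
\frac{d\hat\sigma_q}{d\cos\theta}=\frac{sv^3}{192\pi}\sum_h\big\|z_{qh}\Pi f_0+y_{qh}f_{\Delta_{qh}}\big\|^2,\qquad f_0=(1,1),\quad f_\Delta=\Big(\frac1{D_+},\frac1{D_-}\Big),\tag{12}
$$

where

$$
\begin{aligned}
\|f\|^2&=\frac{x_+^2|f_+|^2+x_-^2|f_-|^2-2m^2s\,{\rm Re}f_+f_-^*}{s^2v^2}\\
&=\frac{|x_+f_+-x_-f_-|^2}{s^2v^2}+\frac{\sin^2\theta}{2}\,{\rm Re}f_+f_-^* .
\end{aligned}\tag{13}
$$

The second line uses $x_+x_--m^2s=s^2v^2\sin^2\theta/4$. Since this quantity is non-negative, the form (13) is positive semidefinite and obeys the triangle inequality. Direct evaluation gives $\|f_0\|^2=(1+\cos^2\theta)/2$ and

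$$
\|f_\Delta\|^2=\frac{\Delta^2\cos^2\theta}{(D_+D_-)^2}+\frac{\sin^2\theta}{2D_+D_-},\qquad
\langle f_0,f_\Delta\rangle=\frac{\Delta\cos^2\theta+\frac12E\sin^2\theta}{D_+D_-}>0 .\tag{14}
$$

Together with (6), this fixes the sign of the interference. Above the $Z$ pole it is constructive for up-type quarks and destructive for down-type quarks, at every angle. We need two further estimates.

**Dependence on the scalar mass.** Let $\psi_\Delta=\Delta f_\Delta$. Then

$$
\|\psi_{\Delta'}-\psi_\Delta\|\le(e^\tau-1)\|\psi_\Delta\|,\qquad \tau=2\left|\ln\frac{1+s/(2\Delta')}{1+s/(2\Delta)}\right| .\tag{15}
$$

To see this, put $a_\pm=x_\pm/D_\pm$, so that $\Delta\,\partial_\Delta\psi_\pm=a_\pm\psi_\pm$ and $x_\pm\psi_\pm=\Delta a_\pm$. Replacing $\psi$ by $\Delta\,\partial_\Delta\psi$ multiplies the two non-negative terms in the second line of (13) by $(a_++a_-)^2$ and $a_+a_-$, respectively. Concavity of $x/(\Delta+x)$ gives $a_++a_-\le s/E$. Hence

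$$\|\partial_\Delta\psi\|\le\frac{s}{\Delta E}\,\|\psi\| .$$

The integral of $s/(\Delta E)$ between the two masses is $\tau$, so Grönwall's inequality gives (15).

**The $t$-channel form factor.** Let $\hat\sigma_0=sv^3/(144\pi)$ and $F=\frac34\int\|f_\Delta\|^2\,d\cos\theta$. The pure $s$- and $t$-channel cross sections are $\hat\sigma_0|\mathbf z_q|^2|\Pi|^2$ and $\hat\sigma_0|\mathbf y_q|^2F$. With $\delta=\Delta/E$, we have for all masses and energies

$$
\frac{1+\delta^2}{2}\le E^2F\le1 .\tag{16}
$$

Indeed, with $\nu=sv/(2E)\le1-\delta$ and $c=\cos\theta$,

$$
E^2F=\frac34\int_{-1}^1dc\left[\frac{\delta^2c^2}{(1-\nu^2c^2)^2}+\frac{1-c^2}{2(1-\nu^2c^2)}\right].
$$

Setting $\nu=0$ gives the lower bound. For the upper bound, the first term is at most $c^2/(1+\nu)^2$ and the second is at most $[1-(1-\nu^2)c^2]/2$. Integration gives

$$E^2F\le\frac1{2(1+\nu)^2}+\frac12+\frac{\nu^2}4 .$$

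The right-hand side is convex on $[0,1]$, with endpoint values $1$ and $7/8$. This proves (16).

### 3.3 Analysis for general squark masses and within the pMSSM10

Consider any non-negative observable at LO+PS accuracy, for example a bin of the missing-momentum spectrum after cuts. We assume non-negative parton densities and a shower that depends only on the Born flavours and momenta.

Let $\sigma_{st}$ be the prediction with the parameters (7) and (9), and let $\sigma_s$ and $\sigma_t$ be its pure vector and scalar parts. Superscripts $U$ and $D$ denote sums over up-type and down-type flavours. Define

$$
\eta_q(s)=\Big(\frac{\Delta_+}{\Delta_-}-1\Big)\frac{s}{s+2\Delta_q},\qquad \kappa=\frac{\sigma_s}{\sigma_s^U},\tag{17}
$$

and let $\bar\eta^2$ be the average of $\eta_q(s)^2$ over the events contributing to $\sigma_t$.

The number $\kappa-1$ is $1.29$ times the acceptance-weighted ratio of down-type to up-type luminosities. It depends on no supersymmetric parameter other than $m$. For $\zeta=0$ one may set $\kappa=1$.

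**Result 2.** *For $2m>M_Z$, arbitrary squark masses above $m$ and any neutralino composition,*

$$
\left|\sqrt{\frac{\sigma_{\rm MSSM}}{\sigma_{st}}}-1\right|\le\bar\eta\,\sqrt\kappa .\tag{18}
$$

*Derivation.* Each prediction is an integral of the squared norm in (12) against the same non-negative measure. By rotation invariance, $\sigma_{st}$ can be computed with the unrotated vectors $\mathbf z_q$ and $\hat{\mathbf y}_q$. The MSSM amplitude then differs from the model amplitude by

$$\frac{y_{qh}}{\Delta_{qh}}\big(\psi_{\Delta_{qh}}-\psi_{\Delta_q}\big).$$

Put $b=\sqrt{\Delta_+/\Delta_-}$ and $p=s/(s+2\Delta_q)\le1$. The largest value of $e^{\tau/2}$ on the interval occurs at $\Delta_-$ and equals $1+(b-1)p$. Thus $e^\tau-1\le(b^2-1)p=\eta_q$. Eq. (15) and the triangle inequality give

$$\big|\sqrt{\sigma_{\rm MSSM}}-\sqrt{\sigma_{st}}\big|\le\bar\eta\sqrt{\sigma_t}.$$

It remains to show that interference cannot make $\sigma_{st}$ much smaller than $\sigma_t$. For up-type quarks, $\sigma_{st}^U\ge\sigma_s^U+\sigma_t^U$. For down-type quarks, the triangle and Cauchy–Schwarz inequalities give

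$$
\sigma_t^D\le\Big(\sqrt{\sigma_{st}^D}+\sqrt{(\kappa-1)\sigma_s^U}\Big)^2\le\kappa\,(\sigma_{st}^D+\sigma_s^U).
$$

Therefore $\sigma_t\le\kappa(\sigma_t^U+\sigma_s^U+\sigma_{st}^D)\le\kappa\,\sigma_{st}$, which proves (18). ∎

For $2m\le M_Z$, the same argument applies separately to events above and below the pole, with $U$ and $D$ exchanged below it. Eq. (18) then holds with the larger of the two values of $\kappa$.

In the ten-parameter phenomenological MSSM (pMSSM10) scanned in [3], the two squarks of a flavour share a soft mass. For massless quarks their tree-level splitting is

$$|M_{qL}^2-M_{qR}^2|=|T^3_q-2Q_qs_W^2|\,M_Z^2|\cos2\beta|\le0.346\,M_Z^2 .$$

If all $\Delta_{qh}\ge1\ {\rm TeV}^2$, then $\bar\eta<0.29\%$. Every bin with $\kappa\le3$ is then reproduced to $1\%$, whatever the neutralino composition.

### 3.4 Analysis of the single-mediator models

#### 3.4.1 Cross sections

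We now take $\Delta_{qL}=\Delta_{qR}=\Delta$ and ask when one type of mediator can be dropped. Define $\xi_q=|\mathbf z_q|\,|\Pi|\,E/|\mathbf y_q|$. For $m<|\mu|$, eqs. (3) and (5) and the identity $T_q^3n_Z=\ell_q-r_q$ give

$$
\xi_q(s)=G_q\,\frac{M_Z^2|\cos2\beta|}{|\mu|^2-m^2}\,\frac{\Delta+s/2}{|s-M_Z^2+iM_Z\Gamma_Z|},\qquad
G_q=\frac{2|\mathbf k_q|\,|\ell_q-r_q|^2}{\sqrt{|\ell_q|^4+|r_q|^4}} .\tag{19}
$$

Two applications of the Cauchy–Schwarz inequality give $G_q\le4\sqrt2\,|\mathbf k_q|<2.44$. If the gaugino component is a bino, $(G_u,G_d)=(0.425,1.88)$. If it is a wino, $(G_u,G_d)=(0.757,0.860)$.

**Result 3.** *At LO, the partonic MSSM cross section $\hat\sigma_q$ and its pure $s$- and $t$-channel parts satisfy*

$$
\left|\sqrt{\hat\sigma_q/\hat\sigma_q^t}-1\right|\le\sqrt2\,\xi_q,\qquad\left|\sqrt{\hat\sigma_q/\hat\sigma_q^s}-1\right|\le\frac1{\xi_q}.\tag{20}
$$

*Conversely, for up-type quarks above the $Z$ pole,*

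$$
\hat\sigma_q/\hat\sigma_q^t\ge1+\xi_q^2,\qquad\hat\sigma_q/\hat\sigma_q^s\ge1+\frac1{2\xi_q^2}.\tag{21}
$$

*Derivation.* Eq. (16) implies $\xi_q^2\le\hat\sigma_q^s/\hat\sigma_q^t\le2\xi_q^2$. The triangle inequality then gives (20), and constructive interference gives (21). ∎

The overall size of the gaugino component cancels in (19). A small higgsino admixture, which accompanied the good agreement seen in [3], is therefore not sufficient for the $t$-channel model to apply.

As an example, take a bino with a decoupled wino, $m=100$ GeV, $|\mu|=1$ TeV, large $\tan\beta$ and 4 TeV squarks. Eq. (4) and the triangle inequality bound its higgsino fraction by

$$|n_3|^2+|n_4|^2\le\frac{M_Z^2|n_Z|^2}{(|\mu|-m)^2}<0.24\% .$$

Nevertheless, $\xi_u\simeq0.70$ and $\xi_d\simeq3.1$ at $M_{\chi\chi}=300$ GeV, so $Z$ exchange dominates the down-quark channel.

#### 3.4.2 Differential distributions

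Result 3 keeps the remaining mediator at its MSSM parameters. One might hope to compensate for the missing one by refitting. We show that this is impossible in general.

By a *single-mediator model* we mean an $s$-channel vector model, or a $t$-channel scalar model with one common mediator mass. As in [3], its couplings are flavour universal and its DM mass is $m$. The DM may be Dirac or Majorana. The mediator mass, the vector width and the chiral couplings are otherwise arbitrary.

**Result 4.** *Consider an MSSM point with degenerate squarks, $2m>M_Z$ and $|\mathbf y_d|\le1.6\,|\mathbf y_u|$, as holds for a bino or a wino. Suppose that $\xi_u(s_2)=1$ and that, for some $\rho>1$,*

$$16m^2\le s_1=s_2/\rho,\qquad s_3=\rho s_2\le\Delta ,$$

*with $s_3$ kinematically accessible. Let up-type quarks provide at least a fraction $w$ of the $q\bar q$ luminosity at $s_1$ and $s_3$. For any single-mediator model, the ratios $X_i$ of its hadronic LO spectrum $d\sigma/ds$ to that of the MSSM at the points $s_i$ satisfy*

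$$
K\equiv\frac{\max_iX_i}{\min_iX_i}\ge\frac{w\,(\rho+1)^2}{100}.\tag{22}
$$

*Derivation.* We first show that, for $s\ge16m^2$, every single-mediator model has

$$
\hat\sigma/\hat\sigma_0=\omega(s)/\phi(s)^2,\qquad\phi>0\text{ convex},\qquad1\le\omega\le C,\tag{23}
$$

with $C\le3.2$. In this range $v^2\ge3/4$. There are three cases.

- **Vector mediator.** Take $\phi\propto|s-M_V^2+iM_V\Gamma_V|$. The remaining factor is proportional to $(g_\chi^A)^2+(g_\chi^V)^2(3-v^2)/(2v^2)$, where the vector coupling $g_\chi^V$ vanishes for Majorana DM. Thus $C=3/2$.

- **Scalar mediator, Majorana DM.** Take $\phi\propto E'=\Delta'+s/2$, where $\Delta'$ refers to the model's own mediator mass. Eq. (16) gives $C=2$.

- **Scalar mediator, Dirac DM.** Only the direct diagram contributes, so $\hat\sigma\propto(v/s)\int d\cos\theta\;x_+^2/(\Delta'+x_+)^2$. Take $\phi\propto E'$. The quantity $x_+E'/(\Delta'+x_+)$ lies between $x_+$ and $s/2$. Its mean square therefore lies between $s^2(2-v+v^2/3)/8$ and $s^2(2+v+v^2/3)/8$. After division by $s^2v^2/8$, these limits lie in $[4/3,\,4.16]$. Thus $C=3.2$ suffices.

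Now let $R_q=\hat\sigma_q/\hat\sigma_0$ in the MSSM, let $\bar R$ be its luminosity-weighted flavour average, and put $H=\bar R^{-1/2}$. By (23), $H=\phi\sqrt{X/\omega}$. Since $s_2=(\rho s_1+s_3)/(\rho+1)$, convexity of $\phi$ implies

$$
H(s_2)\le\sqrt{KC}\;\frac{\rho H(s_1)+H(s_3)}{\rho+1}.\tag{24}
$$

Choose units in which $|\mathbf y_u|/E(s_2)=|\mathbf z_u|\,|\Pi(s_2)|=1$. We estimate $H$ at the three points, using (16) and the sign of the interference.

- At $s_2$, we have $R_u\le4$ and $R_d\le1.29+1.6^2<4$. Hence $H(s_2)\ge1/2$.

- At $s_1$, we have $R_u\ge|\mathbf z_u|^2|\Pi(s_1)|^2\ge\rho^2$, because $s|\Pi(s)|$ decreases for $s\ge M_Z^2+\Gamma_Z^2$. Hence $H(s_1)\le1/(\rho\sqrt w)$.

- At $s_3$, both $E(s_2)/E(s_3)$ and $\delta$ are at least $2/3$. Then $R_u\ge\frac49\cdot\frac{13}{18}=\frac{26}{81}$, and $H(s_3)\le9/\sqrt{26w}$.

Inserting these in (24) gives

$$KC\ge\frac{w(\rho+1)^2}{4\,(1+9/\sqrt{26})^2}>\frac{w(\rho+1)^2}{31}.$$

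With $C\le3.2$ this proves (22). ∎

The hypotheses can be met for arbitrarily large $\rho$, given sufficient collider energy. Take a bino with $s_1=16m^2$ and $\Delta=\rho^2s_1$, and choose $\mu$ from (19) so that $\xi_u(s_2)=1$.

For instance, $m=50$ GeV, 4 TeV squarks, large $\tan\beta$ and $|\mu|\simeq275$ GeV give $\rho=20$. Between $M_{\chi\chi}=0.2$ TeV and 4 TeV, the ratio to the MSSM then varies by a factor of at least $4.4\,w$ for every single-mediator model.

For the $u\bar u$ subprocess alone, the derivation holds with $w=1$ and needs no flavour universality. The mismatch of the best possible fit is then unbounded over the MSSM parameter space.

## 4 Conclusions and outlook

We have shown that neutralino mixing is no obstacle to describing DM pair production by a simplified model. One vector and one SU(2)-singlet scalar per flavour, with the couplings (7), reproduce the MSSM at NLO+PS accuracy when the two squarks of each flavour are degenerate, up to gluino loops. For arbitrary squark masses, two such predictions add up to the complete $\mathcal O(\alpha_s)$ missing-momentum spectrum, and a single one obeys the bound (18). The quantity $\xi_q$ in (19) decides when one type of mediator can be dropped. Result 4 shows that refitting cannot, in general, make up for the missing mediator.

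These statements have three limitations. The inequalities are established at LO or LO+PS accuracy, and we have not bounded their NLO corrections or the size of the gluino loops. As in the reference calculation, quark Yukawa couplings and squark mixing are neglected. Finally, the equivalence concerns DM pair production after on-shell subtraction, and does not cover the production of real squarks.

At next-to-next-to-leading order, closed quark loops and a second quark line couple different chiralities and flavours, so the argument for Result 1 no longer applies. Calculating these terms would show how accurately the equivalence survives at that order.

## References

[1] G. Bertone, D. Hooper and J. Silk, *Particle dark matter: evidence, candidates and constraints*, Phys. Rept. 405 (2005) 279, hep-ph/0404175.

[2] D. Abercrombie et al., *Dark matter benchmark models for early LHC Run-2 searches*, arXiv:1507.00966.

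[3] C. Borschensky, G. Coniglio and B. Jäger, *Dark matter pair production in the MSSM and in simplified dark matter models at the LHC*, Eur. Phys. J. C 79 (2019) 428, arXiv:1812.08704.

[4] C. Arina, B. Fuks and L. Mantani, *A universal framework for t-channel dark matter models*, arXiv:2001.05024.

[5] C. Arina et al., *t-channel dark matter models – a whitepaper*, arXiv:2504.10597.

[6] A. Choudhury, K. Kowalska, L. Roszkowski, E. M. Sessolo and A. J. Williams, *Less-simplified models of dark matter for direct detection and the LHC*, arXiv:1509.05771.

[7] G. Busoni et al., *On the validity of the effective field theory for dark matter searches at the LHC, part III: analysis for the t-channel*, arXiv:1405.3101.

[8] K. J. Bae, T. H. Jung and M. Park, *Spectral decomposition of missing transverse energy at hadron colliders*, arXiv:1706.04512.

[9] W. Beenakker et al., *The production of charginos/neutralinos and sleptons at hadron colliders*, Phys. Rev. Lett. 83 (1999) 3780, hep-ph/9906298.

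[10] J. Baglio, B. Jäger and M. Kesenheimer, *Electroweakino pair production at the LHC: NLO SUSY-QCD corrections and parton-shower effects*, arXiv:1605.06509.

[11] S. Y. Choi, J. Kalinowski, G. Moortgat-Pick and P. M. Zerwas, *Analysis of the neutralino system in supersymmetric theories*, hep-ph/0108117. See eqs. (1), (10), (11), (19) and (56)–(59) there for the mass matrix, couplings and amplitudes.

[12] T. Cohen, D. J. Phalen and A. Pierce, *On the correlation between the spin-independent and spin-dependent direct detection of dark matter*, arXiv:1001.3408.

[13] S. Frixione, P. Nason and C. Oleari, *Matching NLO QCD computations with parton shower simulations: the POWHEG method*, JHEP 11 (2007) 070, arXiv:0709.2092.
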